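\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Inj}{\mathsf{Inj}}
\DeclareMathOperator{\stab}{\mathsf{stab}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\newcommand{\gam}{\varGamma}
\newcommand{\kos}[2]{{#1/\!\!/#2}}
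\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfi}{\mathsf i}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfT}{\mathsf T}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{Stratification and the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth dg algebra with noetherian cohomology, we deduce the classification of all localizing subcategories of the derived category from the classification of thick subcategories of compact bimodules. The argument applies also to tensor ideals. It follows that, under the usual finiteness hypothesis on cohomology, the conjecture of Nakano, Vashaw, and Yakimov on thick ideals of finite tensor categories is equivalent to the assertion that these categories are stratified in the sense of Benson, Iyengar, and Krause. There is no restriction on the characteristic, and no braiding is required.
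\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\hfill\begin{minipage}[t]{6.5cm}\small
``\dots\ the double space is the square of the diagonal''
\smallskip

\noindent\footnotesize\textsc{Plato}, Meno (translated by B.~Jowett)
\end{minipage}

\vspace*{1em}

A theory of support for a compactly generated triangulated category raises two classification problems. One concerns thick subcategories of compact objects, and the other localizing subcategories of the whole category. For modular representations of finite groups the first was solved by Benson, Carlson, and Rickard~\cite{BCR}. The second was solved fourteen years later by Benson, Iyengar, and Krause~\cite{BIK3}, using their theory of local cohomology and support~\cite{BIK1}. Its extension to finite group schemes~\cite{BIKP} needed in addition the theory of $\pi$-points for infinite dimensional modules.

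It has been known since the work of Neeman~\cite{Ne1} that a solution of the second problem yields a solution of the first. In this article we pass in the other direction. This is possible when the category is smooth, provided one knows the compact objects of its \emph{tensor square}.

We state the result first for finite tensor categories, which include the categories of finite dimensional representations of finite dimensional Hopf algebras. Let $\sfC$ be such a category over an algebraically closed field $k$, with unit $\one$, and let $S$ be the direct sum of its simple objects. A \emph{central ring} for $\sfC$ is a finitely generated graded subalgebra $R\subseteq\Ext^{\mathrm{ev}}_\sfC(\one,\one)$ such that
\begin{enumerate}[\quad\rm(a)]
\item $r\otimes S=S\otimes r$ in $\Ext^*_\sfC(S,S)$ for each $r\in R$;
\item the $R$-module $\Ext^*_\sfC(S,S)$ is finitely generated.
\end{enumerate}
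When $\sfC$ is braided (a) is automatic, and the existence of $R$ is the finite generation conjectured by Etingof and Ostrik~\cite{EO}. The ring $R$ acts on the homotopy category $\sfK(\Inj\sfC)$ of complexes of injective ind-objects. Each object of that category thus has a support in $\Spec R$, the set of homogeneous primes. Tensor ideals are always two-sided.

\begin{itheorem}\label{intro:tensor}
Let $\sfC$ be a finite tensor category with a central ring $R$. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item Support over $R\otimes_kR$ classifies the thick ideals of the stable category of $\sfC\boxtimes\sfC$.
\item The thick ideal of $\sfD^b(\sfC\boxtimes\sfC)$ generated by the diagonal object contains each object supported on the diagonal of $\Spec(R\otimes_kR)$.
\item For each $n\geq1$, support gives a bijection between the localizing ideals of $\sfK(\Inj\sfC^{\boxtimes n})$ and the subsets of $\Spec R^{\otimes n}$.
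\end{enumerate}
These conditions are preserved under Deligne products.
\end{itheorem}

The diagonal object is the one that represents the identity functor; see Lemma~\ref{le:theta}. From (3) we deduce the tensor product formula for supports of arbitrary objects, and the telescope conjecture for ideals.

Nakano, Vashaw, and Yakimov conjecture that support over the categorical center of the cohomology ring classifies the thick ideals in the stable category of every finite tensor category~\cite[Conjecture~E]{NVY}; see also Negron and Pevtsova~\cite{NP}. They prove this when the support admits a suitable extension to non-compact objects~\cite[Theorem~D]{NVY}. Theorem~\ref{intro:tensor} goes the opposite way: among categories with a central ring, their conjecture is \emph{equivalent} to the classification of all localizing ideals.

The tensor product is not essential to the argument. Recall that a dg algebra $E$ over a field $k$ is \emph{smooth} if it is compact as a dg module over $E^\sfe=E\otimes_kE^\op$.

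\begin{itheorem}\label{intro:dg}
Let $E$ be a smooth dg algebra, and let $R$ be a finitely generated, evenly graded, commutative $k$-algebra acting through the Hochschild cohomology of $E$. Assume $H^*(E)$ is a finitely generated $R$-module. Support over $R\otimes_kR$ classifies the thick subcategories of compact objects in $\sfD(E^\sfe)$ if and only if $\sfD(E^\sfe)$ is stratified by $R\otimes_kR$. In that case $\sfD(E)$ is stratified by $R$.
\end{itheorem}

These theorems reduce one classification problem to another. We do not prove the conjecture of Nakano, Vashaw, and Yakimov, and we do not know whether in Theorem~\ref{intro:tensor} it would suffice to classify the thick ideals for $\sfC$ alone.

Both results come from Theorem~\ref{thm:criterion}, which gives a criterion for stratification in terms of a single Koszul object. Its proof runs as follows. Given nonzero objects $X$ and $Y$ supported at the same prime, we show that the bimodule $\Hom_k(X,Y)$ receives a nonzero morphism from a shift of the Koszul object of the diagonal. If the diagonal bimodule builds that Koszul object, then $\Hom^*(X,Y)$ is nonzero.

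That such nonvanishing implies minimality is an observation from~\cite{BIK2}. Arguing from the diagonal bimodule to all modules is a familiar method; see Rouquier~\cite{Ro}. Our hypothesis on the diagonal resembles the proxy smallness studied by Briggs, Iyengar, Letz, and Pollitz~\cite{BILP}. The use of a transcendence basis in Section~\ref{se:modules} is a counterpart of the generic points of~\cite{BIKP}.

Sections~\ref{se:support} and \ref{se:modules} are preparatory. The criterion is proved in Section~\ref{se:diagonal}, Theorem~\ref{intro:dg} in Section~\ref{se:smooth}, and Theorem~\ref{intro:tensor} in Section~\ref{se:tensor}.

\section{Support}\label{se:support}

Throughout, $k$ is a field and $R$ a finitely generated commutative $k$-algebra, graded by the even integers. Ideals, modules, and localizations are homogeneous.

Let $\sfT$ be an $R$-linear triangulated category with coproducts and a compact generator $G$, and set $H^*(X)=\Hom^*_\sfT(G,X)$. We call $\sfT$ \emph{noetherian} if the $R$-module $H^*(G)$ is finitely generated. We use the functors $\gam_\mcV$, $L_\mcV$, and $\gam_\fp$ of~\cite{BIK1}. For $\mcU\subseteq\Spec R$ set
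\[
\supp_RX=\{\fp\mid\gam_\fp X\ne0\}\quad\text{and}\quad
\sfT(\mcU)=\{X\in\sfT\mid\supp_RX\subseteq\mcU\}\,.
\]
The essential image of $\gam_\fp$ is $\gam_\fp\sfT=\sfT(\{\fp\})$. The support of a subcategory is the union of the supports of its objects. A \emph{Koszul object} $\kos X\fa$ is obtained from $X$ by taking successive cones on a finite sequence of generators of the ideal $\fa$.

\begin{proposition}\label{pr:facts}
The following statements hold for each $X$ in $\sfT$.
\begin{enumerate}[\quad\rm(1)]
\item The subcategories $\sfT(\mcU)$ are localizing and $\sfT(\varnothing)=0$. The object $X$ is in $\gam_\fp\sfT$ if and only if $\Hom^*_\sfT(C,X)$ is $\fp$-local and $\fp$-torsion for each compact $C$.
\item If $H^*(X)$ is finitely generated, then $\supp_RX=\mcV(\ann_RH^*(X))$. If $\sfT$ is noetherian and $X$ compact, this set is also $\mcV(\ann_R\End^*_\sfT(X))$.
\item One has $\supp_R\kos X\fa=\mcV(\fa)\cap\supp_RX$ and $\sfT(\mcV(\fa))=\Loc(\kos G\fa)$. For each prime $\fp$, a power of $\fp$ annihilates $H^*(\kos X\fp)$.
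\item One has $\Loc(X)=\Loc(\{\gam_\fp X\mid\fp\in\Spec R\})$.
\item For $\mcV$ specialization closed, $\sfT(\mcV)$ is generated by compact objects of $\sfT$, and its right orthogonal is $\sfT(\Spec R\setminus\mcV)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) see \cite[2.4, 5.1, 5.2, 5.9, 6.6]{BIK1}, for (2) see \cite[2.2, 5.5]{BIK1}, and for (3) see \cite[2.6, 2.7]{BIK2} and \cite[5.11]{BIK1}. Since $R$ has finite Krull dimension, (4) holds by \cite[3.1, 3.4]{BIK2}. For (5) see \cite[3.3, 5.7, 6.4]{BIK1}.
\end{proof}

Two general facts are also needed. If a localizing subcategory $\sfL$ is generated by a set of objects, then each $Y$ lies in an exact triangle
\begin{equation}\label{eq:bousfield}
Y'\longrightarrow Y\longrightarrow Y''\longrightarrow\qquad
\text{with $Y'\in\sfL$ and $\Hom^*_\sfT(\sfL,Y'')=0$};
\end{equation}
see \cite[2.1]{BIK2}. If $\mathsf S$ is a set of compact objects, then by \cite{Ne2} one has
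\begin{equation}\label{eq:neeman}
\Loc(\mathsf S)\cap\sfT^c=\Thick(\mathsf S)\,.
\end{equation}

We say that support \emph{classifies thick subcategories} if, for compact $M$ and $N$, the inclusion $\supp_RN\subseteq\supp_RM$ implies $N\in\Thick(M)$. The same terminology is used for thick ideals.

\section{Maps between torsion modules}\label{se:modules}

Set $R^\sfe=R\otimes_kR$ and let $\fd$ be the kernel of the product map $R^\sfe\to R$. We call $\mcV(\fd)$ the \emph{diagonal}.

Fix $\fp\in\Spec R$, and let $\fq\supseteq\fd$ be its preimage in $R^\sfe$. Choose homogeneous elements $t_1,\dots,t_e$ of $R$ whose images form a transcendence basis of the field of fractions of $R/\fp$ over $k$. Set
\[
P_i=k[t_1,\dots,t_i]\,,\qquad P=P_e\,,\qquad\delta_i=t_i\otimes1-1\otimes t_i\,.
\]
For $R$-modules $M$ and $N$, the ring $R^\sfe$ acts on $\Hom^*_k(M,N)$, the first factor through $N$ and the second through $M$.

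\begin{lemma}\label{le:modules}
Let $M$ and $N$ be nonzero $\fp$-local $R$-modules annihilated by $\fp^s$.
\begin{enumerate}[\quad\rm(1)]
\item For $1\le i\le e$, multiplication by $\delta_i$ is surjective on $\Hom^*_{P_{i-1}}(M,N)$, with kernel $\Hom^*_{P_i}(M,N)$.
\item The module $\Hom^*_P(M,N)_\fq$ is nonzero and annihilated by a power of $\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_i$ be the graded field obtained by inverting the nonzero homogeneous elements of $P_i$, and set $F=F_e$. Since $P\cap\fp=0$, both $M$ and $N$ are $F$-modules.

(1) The functor $\Hom^*_{P_i}(-,N)\cong\Hom^*_{F_i}(F_i\otimes_{P_i}-,N)$ is exact. As $P_i$ is a polynomial ring in $t_i$ over $P_{i-1}$, there is an exact sequence of $P_i$-modules
\[
0\longrightarrow(P_i\otimes_{P_{i-1}}M)[-|t_i|]
\xrightarrow{\ t_i\otimes1-1\otimes t_i\ }P_i\otimes_{P_{i-1}}M\longrightarrow M\longrightarrow0\,.
\]
Applying the functor to it gives the assertion.

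(2) Set $Q=F\otimes_P(R/\fp^s)$. Each homogeneous element of $R/\fp$ satisfies a nonzero homogeneous equation over $P$, and so is integral over $F$. The domain $Q/\fp Q$ is therefore finite over $F$, and hence a graded field. Thus $Q$ is finite over $F$ and graded local, with nilpotent maximal ideal $\fp Q$.

Both $M$ and $N$ are $Q$-modules. Up to shifts, $Q/\fp Q$ is a quotient of $M$ and a submodule of $N$, so $\Hom^*_R(M,N)\ne0$. This is a submodule of $\Hom^*_P(M,N)$ on which $R^\sfe$ acts through $R$. The homogeneous elements outside $\fq$ act invertibly on it, so $\Hom^*_P(M,N)_\fq\ne0$.

The action of $R^\sfe$ on $\Hom^*_P(M,N)$ factors through $Q\otimes_FQ$. This ring is finite over $F$, so graded artinian. It is obtained from a quotient of $R^\sfe$ by inverting homogeneous elements outside $\fq$. Its localization at $\fq$ is therefore a graded artinian local ring whose maximal ideal is generated by $\fq$. That ideal is nilpotent, which completes the proof.
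\end{proof}

\section{The diagonal}\label{se:diagonal}

Let $E$ be a dg $k$-algebra and $\sfT=\sfD(E)$ the derived category of left dg modules, with compact generator $E$. Tensor products over $E$ are derived. We fix a homomorphism of graded $k$-algebras
\[
\phi\colon R\longrightarrow\End^*_{\sfD(E^\sfe)}(E)\,.
\]
An element $r$ acts on $X\in\sfT$ as $\phi(r)\otimes_EX$. The category $\sfD(E^\sfe)$ is $R^\sfe$-linear, with $r\otimes r'$ acting on a bimodule $B$ as $\phi(r)\otimes_EB\otimes_E\phi(r')$. On cohomology these actions are given by the induced maps $R\to H^*(E)$ and $R^\sfe\to H^*(E^\sfe)$. Smoothness of $E$ is not assumed in this section.

\subsection*{Ideals}
The following definition lets us treat subcategories and tensor ideals together.

\begin{definition}
A set $\sfG$ of objects of $\sfD(E^\sfe)$ is \emph{admissible} if it contains $E$, is closed under $\otimes_E$ up to isomorphism, and satisfies
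\[
\supp_R(B\otimes_EX)\subseteq\supp_RX\quad\text{for all $B\in\sfG$ and $X\in\sfT$}\,.
\]
A localizing subcategory of $\sfT$ is a \emph{localizing $\sfG$-ideal} if it is closed under $B\otimes_E-$ for each $B\in\sfG$.
\end{definition}

The subcategories $\sfT(\mcU)$ are localizing $\sfG$-ideals. The set $\{E\}$ is admissible, and for it every localizing subcategory is an ideal.

\begin{definition}
Set $K=\kos{E^\sfe}\fd$. We say that $\sfG$ \emph{generates the diagonal} if $K$ is in $\Thick(\sfG)$.
\end{definition}

By Proposition~\ref{pr:facts}(3) and \eqref{eq:neeman}, the subcategory $\Thick(K)$ consists of the compact bimodules supported on $\mcV(\fd)$. The condition is thus independent of the choice of $K$.

\subsection*{Nonvanishing}
The next result is the main step.

\begin{proposition}\label{pr:nonvanishing}
Let $\fp\in\Spec R$ and let $X$ and $Y$ be nonzero objects of $\gam_\fp\sfT$. Then
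\[
\Hom^*_{\sfD(E^\sfe)}(K,\Hom_k(X,Y))\ne0\,.
\]
\end{proposition}

\begin{proof}
The objects $\kos X\fp$ and $\kos Y\fp$ have support $\{\fp\}$, by Proposition~\ref{pr:facts}(3). Their cohomology modules $M$ and $N$ are therefore nonzero, $\fp$-local, and annihilated by a power of $\fp$. With the notation of Section~\ref{se:modules}, define bimodules
\[
Z_0=\Hom_k(\kos X\fp,\kos Y\fp)\quad\text{and}\quad
Z_i=\kos{Z_{i-1}}{\delta_i}\quad\text{for $1\le i\le e$}\,.
\]
They lie in $\Thick(\Hom_k(X,Y))$, so it is enough to prove $\Hom^*(K,Z_e)\ne0$.

We claim that, up to a shift, there are isomorphisms of $R^\sfe$-modules
\[
H^*(Z_i)\cong\Hom^*_{P_i}(M,N)\,.
\]
For $i=0$ this holds because $k$ is a field. If it holds for $i-1$, then $\delta_i$ is surjective on $H^*(Z_{i-1})$, by Lemma~\ref{le:modules}(1). The triangle defining $Z_i$ then identifies $H^*(Z_i)$ with a shift of the kernel of $\delta_i$, and the same lemma gives the claim for $i$.

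Let $d_1,\dots,d_m$ be the generators of $\fd$ that define $K$, and set
\[
U_j=\Hom^*_{\sfD(E^\sfe)}(\kos{E^\sfe}{(d_1,\dots,d_j)},Z_e)_\fq
\quad\text{for $0\le j\le m$}\,.
\]
By the claim and Lemma~\ref{le:modules}(2), the module $U_0$ is nonzero and annihilated by a power of $\fq$. Omitting shifts, there are exact sequences of $R^\sfe$-modules
\[
0\longrightarrow U_{j-1}/d_jU_{j-1}\longrightarrow U_j
\longrightarrow\{u\in U_{j-1}\mid d_ju=0\}\longrightarrow0\,.
\]
Suppose $U_{j-1}$ is nonzero and annihilated by a power of $\fq$. Then a power of $\fq$ annihilates $U_j$. Moreover $d_j\in\fq$ is nilpotent on $U_{j-1}$, so the term on the right is nonzero. By induction $U_m=\Hom^*(K,Z_e)_\fq$ is nonzero.
\end{proof}

\subsection*{Classification}
We can now prove the criterion announced in the introduction.

\begin{theorem}\label{thm:criterion}
Let $\sfG$ be an admissible set that generates the diagonal. The assignments $\sfL\mapsto\supp_R\sfL$ and $\mcU\mapsto\sfT(\mcU)$ are mutually inverse bijections between the localizing $\sfG$-ideals of $\sfT$ and the subsets of $\supp_R\sfT$.
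\end{theorem}

\begin{proof}
Fix $\fp$ and a nonzero object $X$ of $\gam_\fp\sfT$. The ideal generated by $X$ is
\[
\sfL_X=\Loc(\{B\otimes_EX\mid B\in\sfG\})\subseteq\gam_\fp\sfT\,.
\]
We first prove that the inclusion is an equality. Given $Y$ in $\gam_\fp\sfT$, form the triangle \eqref{eq:bousfield} for $\sfL_X$. Then $Y''$ is in $\gam_\fp\sfT$, and for each $B\in\sfG$ adjunction gives
\[
\Hom^*_{\sfD(E^\sfe)}(B,\Hom_k(X,Y''))\cong\Hom^*_\sfT(B\otimes_EX,Y'')=0\,.
\]
The left hand side then vanishes for all $B$ in $\Thick(\sfG)$, and in particular for $K$. Proposition~\ref{pr:nonvanishing} forces $Y''=0$, so $Y$ is in $\sfL_X$.

Now let $\sfL$ be a localizing $\sfG$-ideal with support $\mcU$. For each $\fp\in\mcU$, Proposition~\ref{pr:facts}(4) shows that $\sfL$ contains a nonzero object of $\gam_\fp\sfT$. It therefore contains all of $\gam_\fp\sfT$. The same proposition then yields $\sfT(\mcU)\subseteq\sfL$, so $\sfL=\sfT(\mcU)$.

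Conversely, if $\mcU\subseteq\supp_R\sfT$, then $\sfT(\mcU)$ contains the nonzero subcategory $\gam_\fp\sfT$ for each $\fp\in\mcU$. Its support is thus $\mcU$.
\end{proof}

For $\sfG=\{E\}$ the conclusion says that $\sfT$ is \emph{stratified} by $R$. The telescope conjecture for ideals follows by the method of \cite[\S6]{BIK2}.

\begin{corollary}\label{cor:telescope}
Assume in addition that $\sfT$ is noetherian. If a localizing $\sfG$-ideal $\sfL$ is the kernel of a localization functor that preserves coproducts, then it is generated by compact objects of $\sfT$.
\end{corollary}

\begin{proof}
Write $\sfL=\sfT(\mcU)$ with $\mcU=\supp_R\sfL$. By Proposition~\ref{pr:facts}(5), it is enough to prove that $\mcU$ is specialization closed. Suppose $\fp\subseteq\fp'$ with $\fp\in\mcU$ and $\fp'\notin\mcU$.

The right orthogonal $\sfL^\perp$ is localizing. For $Y$ in $\gam_{\fp'}\sfT$, the localization triangle $Y'\to Y\to Y''\to$ has $\gam_{\fp'}Y'=0$. Hence $Y\cong\gam_{\fp'}Y''$ lies in $\Loc(Y'')\subseteq\sfL^\perp$.

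Let $I$ be the injective hull of $R/\fp'$. Brown representability gives an object $J$ with $\Hom^*_\sfT(-,J)\cong\Hom^*_R(H^*(-),I)$. Compact objects have finitely generated cohomology, so $J$ is in $\gam_{\fp'}\sfT$, by Proposition~\ref{pr:facts}(1). Thus $J$ is in $\sfL^\perp$.

On the other hand, $\sfL$ contains a nonzero object $X$ of $\gam_\fp\sfT$. The module $H^*(X)$ is nonzero and $\fp'$-local, so $\Hom^*_R(H^*(X),I)\ne0$. This is a contradiction.
\end{proof}

\subsection*{Products}
The hypothesis of Theorem~\ref{thm:criterion} passes to tensor products.

\begin{lemma}\label{le:products}
If $\sfG$ generates the diagonal for $(E,R)$ and $\sfG'$ does so for $(E',R')$, then the bimodules $B\otimes_kB'$, with $B\in\sfG$ and $B'\in\sfG'$, generate the diagonal for $(E\otimes_kE',R\otimes_kR')$.
\end{lemma}

\begin{proof}
The diagonal ideal of $R\otimes_kR'$ is generated by those of $R$ and $R'$, so $K\otimes_kK'$ is a Koszul object for it. The functor $\otimes_k$ is exact in each variable. Hence this object lies in the thick subcategory generated by the $B\otimes_kB'$.
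\end{proof}

\section{Smooth dg algebras}\label{se:smooth}

We keep the notation of Section~\ref{se:diagonal}, and assume that $H^*(E)$ is finitely generated over $R$.

\begin{lemma}\label{le:same-support}
One has $\supp_{R^\sfe}K\subseteq\supp_{R^\sfe}E$.
\end{lemma}

\begin{proof}
Set $\fa=\ann_RH^*(E)$. The ring $R^\sfe$ acts on $H^*(E)$ through the product map. By Proposition~\ref{pr:facts}(2), the support of the bimodule $E$ is therefore $\mcV(\fd)\cap\mcV(\fa\otimes R)$. The ideal $\fa\otimes R$ annihilates $H^*(E^\sfe)$, so the support of $E^\sfe$ lies in $\mcV(\fa\otimes R)$. Now apply Proposition~\ref{pr:facts}(3).
\end{proof}

The following result contains Theorem~\ref{intro:dg}.

\begin{theorem}\label{thm:smooth}
When $E$ is smooth the following conditions are equivalent, and they imply that $\sfD(E)$ is stratified by $R$.
\begin{enumerate}[\quad\rm(1)]
\item Support over $R^\sfe$ classifies the thick subcategories of $\sfD(E^\sfe)^c$.
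\item The bimodule $K$ is in $\Thick(E)$.
\item The category $\sfD(E^\sfe)$ is stratified by $R^\sfe$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): The bimodule $K$ is compact, and so is $E$, by smoothness. Lemma~\ref{le:same-support} thus gives (2).

(2) $\Rightarrow$ (3): Interchanging the two sides identifies bimodules over $E$ with bimodules over $E^\op$, so (2) holds also for $E^\op$. By Lemma~\ref{le:products} it holds for $(E^\sfe,R^\sfe)$. Theorem~\ref{thm:criterion} now shows that both $\sfD(E^\sfe)$ and $\sfD(E)$ are stratified.

(3) $\Rightarrow$ (1): This follows from \eqref{eq:neeman}.
\end{proof}

\section{Finite tensor categories}\label{se:tensor}

From now on $k$ is algebraically closed and $\sfC$ is a finite tensor category with a central ring $R$; see \cite{EGNO} for background. Write $\sfC=\md A$ for a finite dimensional algebra $A$, and set $\sfT=\sfK(\Inj\sfC)=\sfK(\Inj A)$.

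The category $\sfT$ is compactly generated, and taking injective resolutions $X\mapsto\sfi X$ identifies $\sfD^b(\sfC)$ with $\sfT^c$; see \cite[Proposition~2.3]{Kr}. Thus $\sfi S$ is a compact generator. Let $E$ be the opposite of its dg endomorphism algebra. By \cite{Ke}, the functor $\Hom_A(\sfi S,-)$ is an equivalence $\sfT\simeq\sfD(E)$.

Elagin, Lunts, and Schn\"urer~\cite{ELS} have proved that the bounded derived category of any finite dimensional algebra over a perfect field is smooth. Hence the dg algebra $E$ is smooth.

\subsection*{Tensor ideals}
For $V,W$ in $\sfC$ the functor $F=V\otimes-\otimes W$ is exact, and by rigidity it has left and right adjoints of the same form. It therefore extends to a dg functor on complexes of injective $A$-modules that preserves coproducts. Consider the dg bimodule
\[
B_F=\Hom_A(\sfi S,F\sfi S)\,.
\]
The natural map $B_F\otimes_E\Hom_A(\sfi S,X)\to\Hom_A(\sfi S,FX)$ is an isomorphism in $\sfD(E)$ for $X=\sfi S$, and hence for all $X$. Let $\sfG$ be the set of these bimodules. It contains $E$ and is closed under $\otimes_E$. A \emph{localizing ideal} of $\sfT$ is a localizing subcategory closed under all the functors $F$.

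The formula $V\mapsto\Hom_A(\sfi S,V\otimes\sfi S)$ makes sense for bounded complexes $V$, and it sends acyclic complexes to acyclic bimodules. It thus defines an exact functor $\sfD^b(\sfC)\to\sfD(E^\sfe)$ taking $\one$ to $E$. This gives the homomorphism $\phi$ of Section~\ref{se:diagonal}, and $r\in R$ acts on $X$ as $r\otimes X$. The category $\sfT$ is noetherian. Since $R$ embeds in $\End^*(\one)$, one has $\supp_R\sfT=\Spec R$.

\begin{lemma}\label{le:admissible}
The set $\sfG$ is admissible.
\end{lemma}

\begin{proof}
There is a second action of $R$ on $\sfT$, in which $r$ acts as $X\otimes r$. The two actions agree on $S$, so they induce the same module structure on $\Hom^*_\sfT(\sfi S,X)$. For compact $X$, Proposition~\ref{pr:facts}(2), applied to each action, therefore gives
\[
\supp_RX\subseteq\mcV(r)\iff r\otimes X\text{ is nilpotent}\iff X\otimes r\text{ is nilpotent}\,.
\]
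The second condition passes from $X$ to $X\otimes W$, and the third from $X$ to $V\otimes X$. Hence $\supp_RFX\subseteq\supp_RX$ for compact $X$.

Let $\mcV$ be specialization closed. By Proposition~\ref{pr:facts}(5), each $F$ preserves $\sfT(\mcV)$. So does its left adjoint, and thus $F$ preserves the right orthogonal of $\sfT(\mcV)$. It follows that $F$ commutes with $\gam_\mcV$ and $L_\mcV$. Therefore $\gam_\fp FX\cong F\gam_\fp X$ for all $X$ and $\fp$, which gives the required inclusion of supports.
\end{proof}

The simple objects of a Deligne product $\sfC\boxtimes\sfC'$ are the external products of simple objects, since $k$ is algebraically closed. By the K\"unneth formula, $R\otimes_kR'$ is a central ring for it and the associated dg algebra is quasi-isomorphic to $E\otimes_kE'$. The bimodule of $F\boxtimes F'$ corresponds to $B_F\otimes_kB_{F'}$.

\begin{lemma}\label{le:theta}
There is an exact equivalence $\Theta\colon\sfD^b(\sfC\boxtimes\sfC)\to\sfD(E^\sfe)^c$ that preserves support over $R^\sfe$. It takes the thick ideal generated by the \emph{diagonal object} $\Delta=\Theta^{-1}(E)$ onto $\Thick(\sfG)$.
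\end{lemma}

\begin{proof}
The object $S\boxtimes S$ generates $\sfD^b(\sfC\boxtimes\sfC^\op)$, where $\sfC^\op$ is the opposite category. The K\"unneth formula thus gives an equivalence of this category with $\sfD(E^\sfe)^c$, induced on dg enhancements by
\[
X\boxtimes Y\longmapsto\Hom_A(\sfi S,\sfi X)\otimes_k\Hom_A(\sfi Y,\sfi S)\,.
\]
It takes $F\boxtimes\mathrm{Id}$ to $B_F\otimes_E-$. If $F_\rho$ is the right adjoint of $F$, there are natural quasi-isomorphisms
\[
\Hom_A(F\sfi Y,\sfi S)\cong\Hom_A(\sfi Y,F_\rho\sfi S)
\simeq\Hom_A(\sfi Y,\sfi S)\otimes_EB_{F_\rho}\,,
\]
so the equivalence takes $\mathrm{Id}\boxtimes F$ to $-\otimes_EB_{F_\rho}$.

Duality identifies $\sfC^\op$ with $\sfC$, and we let $\Theta$ be the resulting equivalence. The object $\Delta$ exists because $E$ is smooth. Duality preserves the class of functors $V\otimes-\otimes W$. A thick subcategory of $\sfD^b(\sfC\boxtimes\sfC)$ is an ideal as soon as it is closed under tensoring with simple objects on either side. Hence the thick ideals correspond to the thick subcategories of compact bimodules closed under $B\otimes_E-$ and $-\otimes_EB$ for $B\in\sfG$. The smallest one containing $E$ is $\Thick(\sfG)$.

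By Proposition~\ref{pr:facts}(2), supports of compact objects depend only on the action of $R^\sfe$ on the generator $S\boxtimes S$. Duality permutes the simple objects, and for a simple object $T$ it takes $r\otimes T$ to $T^*\otimes r=r\otimes T^*$. Thus $\Theta$ preserves support.
\end{proof}

\subsection*{The stable category}
The stable category $\stab\sfC$ is the quotient of $\sfD^b(\sfC)$ by the perfect complexes. Let $\fm=R^{>0}$. A complex $X$ in $\sfD^b(\sfC)$ is perfect precisely when $\Ext^*_\sfC(S,X)$ is finite dimensional, that is to say, when $\supp_RX\subseteq\{\fm\}$. Removing $\fm$ thus gives a support on $\stab\sfC$ with values in $\Proj R$.

\begin{lemma}\label{le:perfect}
Each nonzero thick ideal of $\sfD^b(\sfC)$ contains the perfect complexes.
\end{lemma}

\begin{proof}
Let $X$ be a nonzero object of the ideal and $P$ a nonzero projective object. The cohomology of $X\otimes P$ is nonzero and projective, so this complex is the direct sum of its shifted cohomology objects. The ideal therefore contains a nonzero projective object $Q$. Evaluation $Q^*\otimes Q\to\one$ is an epimorphism, so each projective $P'$ is a direct summand of $P'\otimes Q^*\otimes Q$.
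\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{intro:tensor}}]
By Lemma~\ref{le:theta}, condition (2) says that $\sfG$ generates the diagonal. Lemma~\ref{le:products} shows that it is preserved under Deligne products.

(1) $\Rightarrow$ (2): Lemmas~\ref{le:same-support} and \ref{le:theta} give $\supp_{R^\sfe}\Theta^{-1}K\subseteq\supp_{R^\sfe}\Delta$. So (1) implies that $\Theta^{-1}K$ lies in the thick ideal generated by $\Delta$ and the perfect complexes. The latter may be omitted, by Lemma~\ref{le:perfect} applied to $\sfC\boxtimes\sfC$. Thus $K$ is in $\Thick(\sfG)$.

(2) $\Rightarrow$ (3): Condition (2) holds for each $\sfC^{\boxtimes n}$. Apply Lemma~\ref{le:admissible} and Theorem~\ref{thm:criterion} to that category.

(3) $\Rightarrow$ (1): Let $M$ and $N$ be objects of $\sfC\boxtimes\sfC$ such that the support of $N$ in $\Proj R^\sfe$ is contained in that of $M$. After adding a nonzero projective summand to $M$, the inclusion holds in $\Spec R^\sfe$. By (3) with $n=2$, the object $N$ is in the localizing ideal generated by $M$. By \eqref{eq:neeman} it is in the thick ideal of $\sfD^b(\sfC\boxtimes\sfC)$ generated by $M$. The same then holds in the stable category.
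\end{proof}

\subsection*{Consequences}
The tensor product of complexes makes $\sfT$ a monoidal category with unit $\sfi\one$. The acyclic complexes form a localizing ideal, equivalent to the stable category of all $A$-modules; see~\cite{Kr}.

\begin{corollary}
When the conditions of Theorem~\ref{intro:tensor} are satisfied, the following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item The localizing ideals of the stable category of all $A$-modules correspond bijectively to the subsets of $\Proj R$.
\item For all $X$ and $Y$ in $\sfT$ one has
\[
\supp_R(X\otimes S\otimes Y)=\supp_RX\cap\supp_RY\,.
\]
When $\sfC$ is braided the factor $S$ may be omitted.
\item Each smashing localizing ideal of $\sfT$ is generated by compact objects.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The acyclic complexes form the right orthogonal of the perfect ones. By Proposition~\ref{pr:facts}(5), this subcategory is $\sfT(\Proj R)$.

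(2) A localizing ideal is closed under tensoring with arbitrary objects, since $\sfC$ generates $\sfT$. Tensoring the localization triangles of $\sfi\one$ with $X$ therefore gives $\gam_\fp\sfi\one\otimes X\cong\gam_\fp X\cong X\otimes\gam_\fp\sfi\one$. Hence
\[
\gam_\fp(X\otimes S\otimes Y)\cong\gam_\fp X\otimes S\otimes\gam_\fp Y\,,
\]
which proves one inclusion.

Suppose this object is zero and $\gam_\fp Y\ne0$. The objects $Z$ with $\gam_\fp X\otimes S\otimes Z=0$ form a localizing ideal, because each object of $\sfC$ is filtered by summands of $S$. This ideal contains $\gam_\fp Y$, and hence $\gam_\fp\sfi\one$. As $\one$ is a summand of $S$, one gets $\gam_\fp X=0$. This proves the other inclusion.

If $\sfC$ is braided, then $X\otimes S\otimes Y\cong S\otimes X\otimes Y$. This object has the same support as its summand $X\otimes Y$, by Lemma~\ref{le:admissible}.

(3) This is Corollary~\ref{cor:telescope}.
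\end{proof}

\begin{remark}
We make the connection with \cite[Conjecture~E]{NVY} precise. The categorical center $Z$ used there is, in positive degrees, the equalizer of the two maps $\Ext^*_\sfC(\one,\one)\to\Ext^*_\sfC(S,S)$. If $\sfC$ has a central ring, then $Z$ is finite over it, so $R=Z^{\mathrm{ev}}$ is also a central ring.

Testing on $S\boxtimes\one$ and $\one\boxtimes S$ shows that the categorical center of $\sfC\boxtimes\sfC$ is $Z\otimes_kZ$. This ring has the same homogeneous spectrum as $R^\sfe$. Indeed, in characteristic two its squares lie in $R^\sfe$, and otherwise the odd elements of $Z$ are nilpotent. The classification of thick ideals conjectured for $\sfC\boxtimes\sfC$ is therefore condition (1) of Theorem~\ref{intro:tensor}. Conversely, condition (3) with $n=1$ gives that classification for $\sfC$, by the argument for (3) $\Rightarrow$ (1).
\end{remark}

\begin{remark}
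Let $G$ be a finite group and $\sfC=\md kG$. Condition (1) of Theorem~\ref{intro:tensor} is the theorem of Benson, Carlson, and Rickard~\cite{BCR} for $G\times G$, of which Carlson and Iyengar~\cite{CI} have given another proof. Over an algebraically closed field, the classification of localizing ideals in~\cite{BIK3} can thus be deduced from the classification of thick ideals.
\end{remark}

\end{document}
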